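# Higgs boson production in bottom quark fusion beyond third order: high-energy logarithms and quark loops to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total cross section for Higgs production in bottom quark fusion is known through N³LO in QCD. We determine two classes of terms to all orders in $\alpha_s$, neither of them confined to the production threshold. The first is the leading high-energy logarithm of the partonic cross sections, which follows from an impact factor proportional to $(\pi m/\sin\pi m)^2/(1-m/3)$. The second is the highest power of $n_f$ in the $b\bar b$, $bq$ and $q\bar q$ channels, with its exact dependence on the partonic energy. We reproduce known NNLO and N³LO coefficients and give the new terms at N⁴LO. A complete N⁴LO result is not obtained.

## I. Introduction

Bottom quark fusion gives access to the bottom Yukawa coupling at the LHC. In models with two Higgs doublets it can be the main source of heavy neutral Higgs bosons. In the variable flavor number scheme the Born process is $b\bar b\to H$, and logarithms of the bottom mass are absorbed into the parton densities.

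The NLO corrections were obtained in Ref. [1] and the NNLO corrections by Harlander and Kilgore [2]. Duhr, Dulat and Mistlberger completed N³LO [3]. That result was matched to the four-flavor scheme in Ref. [4].

To our knowledge, the scale-independent terms beyond N³LO have been studied only near the partonic threshold. Soft and next-to-soft logarithms have been resummed [5–7], and the four-loop form factor is available [8].

There are two reasons to look elsewhere. First, at large partonic energy each order brings an additional logarithm. Reference [4] extracted this logarithm at N³LO and noted that its all-order computation, known for the Drell–Yan process [9], did not exist for bottom quark fusion. Second, any future N⁴LO calculation will need tests that are valid over the whole energy range. The terms with the largest number of quark loops provide them.

We obtain both sets of terms from one matrix element, the $b\bar bH$ vertex with an off-shell gluon. The methods are established ones:

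- High-energy factorization is due to Refs. [10,11], and we follow its application to Drell–Yan production by Marzani and Ball [9].
- The summation of quark-loop chains goes back to Ref. [12]. Beneke and Braun applied it to Drell–Yan production [13].
- The large-$n_f$ anomalous dimensions that appear along the way were studied in Ref. [14].

What is new are the $\overline{\rm MS}$ cross sections for bottom quark fusion.

Section II defines the two classes of terms and states the published results that we use. Section III contains the calculation, and Sec. IV the results and their checks. The generating functions for the quark-loop terms are derived in the appendix.

## II. Theoretical description of the production rate

We keep the terms proportional to the squared bottom Yukawa coupling $\lambda_b^2$ and otherwise set $m_b=0$. Scalar and pseudoscalar production then have the same coefficient functions [2]. In the normalization of Ref. [2],
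$$
\hat\sigma_{ij}=\sigma_0\,\Delta_{ij}(x),\qquad \Delta_{ij}=\sum_{k\ge0}a^k\Delta^{(k)}_{ij},\qquad a=\frac{\alpha_s}{\pi},\qquad x=\frac{M_H^2}{\hat s},
$$
with $\Delta^{(0)}_{b\bar b}=\delta(1-x)$. The symbol $q$ denotes a light quark. We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions and set $\mu_F=\mu_R=M_H=1$. For any fraction $y$ we write $\bar y=1-y$. Mellin moments are
$$
\Delta(N)=\int_0^1dx\,x^{N-1}\Delta(x),
$$
so that $1/N^{k}$ corresponds to $\ln^{k-1}(1/x)/(k-1)!$.

**High-energy logarithms.** Put $z=C_Aa/N$. The leading terms at $x\to0$ are of order $a\,z^k$. They occur in the channels with an incoming bottom quark. The other channels require the subprocess $g^*g^*\to b\bar bH$ and begin at order $a^2z^k$, which is one logarithm less at each order.

Let $a\,\Sigma(N,K)$ be the moment of the lowest-order cross section for $bg^*\to Hb$, for a gluon of virtuality $K$ with eikonal polarization. The impact factor is
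$$
h(m)=a\,m^2\int_0^\infty dK\,K^{m-1}\,\Sigma(0,K).\tag{1}
$$
High-energy factorization states that, to the accuracy $a\,z^k$,
$$
\gamma_{qg}+\gamma_s\,\Delta_{bg}=h(\gamma_s)\,R,\qquad 
\Delta_{bq}=\frac{C_F}{C_A}\Big[\Delta_{bg}-a\,\Delta^{(1)}_{bg}(0)\Big].\tag{2}
$$
These are Eqs. (41) and (45) of Ref. [9]. They follow from equating the $k_T$-factorized and the collinearly factorized forms of the bare cross section. The color-singlet vertex enters only through $h$. The renormalization of $\lambda_b$ has no pole at $N=0$ and does not contribute at this accuracy.

The other quantities in Eq. (2) are universal and known to all orders [11] (see also Ref. [15]). The anomalous dimension $\gamma_s$ solves $1=z\,[2\psi(1)-\psi(\gamma_s)-\psi(1-\gamma_s)]$. We need the expansions
$$
\begin{aligned}
\gamma_s&=z+2\zeta_3z^4+O(z^6),\\
R&=1+\tfrac83\zeta_3z^3-\tfrac34\zeta_4z^4+\tfrac{22}5\zeta_5z^5+O(z^6),\\
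\gamma_{qg}&=\frac{aT_R}{3}\Big[1+\tfrac53z+\tfrac{14}9z^2+\big(\tfrac{82}{81}+2\zeta_3\big)z^3+\big(\tfrac{122}{243}+\tfrac{25}6\zeta_3\big)z^4\\
&\qquad\qquad+\big(\tfrac{146}{729}+\tfrac{14}3\zeta_3+2\zeta_5\big)z^5+O(z^6)\Big].
\end{aligned}\tag{3}
$$
In the $b\bar b$ and $bb$ channels, either incoming quark can radiate the gluon ladder while the other emits the Higgs boson. Their leading poles are therefore $2\Delta_{bq}$.

**Quark loops.** Put $\beta_f=-n_f/6$ and $\beta=\beta_fa$, and expand in $1/n_f$ at fixed $\beta$. A gluon line with any number of quark bubbles counts as $1/n_f$. A vertex of three or more gluons, elementary or induced by a quark loop, counts as $n_f$.

The leading correction in the $b\bar b$ channel thus has one dressed gluon, real or virtual, and is of order $a^kn_f^{k-1}$. In the $bq$ and $q\bar q$ channels, the color traces require at least two gluons on each of the two quark lines of the squared amplitude. The leading terms are then the tree diagrams with a dressed $t$-channel or $s$-channel gluon, of order $a^kn_f^{k-2}$.

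## III. Outline of the calculation

### A. The matrix element

Consider $b(p)+g^*(k)\to H+b(p')$, and define
$$
K=-k^2,\quad s=(p+k)^2,\quad t=(p'-k)^2,\quad U=(p-p')^2,\quad \nu=2p\cdot k=s+K .
$$
These satisfy $s+t+U=1-K$. Without couplings and color factors, the amplitude is
$$
\mathcal M^\mu=\bar u(p')\Big[\frac{(2p+k)^\mu}{s}+\frac{(2p'-k)^\mu}{t}+\frac\kappa2\,[k\!\!\!/,\gamma^\mu]\Big]u(p),\qquad\kappa=\frac1s+\frac1t .
$$
Let $W^{\mu\nu}$ be its square, summed over spins. The square of the first two terms, their interference with the commutator, and the square of the commutator give, in this order,
$$
\begin{aligned}
g_{\mu\nu}W^{\mu\nu}={}&-2U\Big[K\Big(\frac1s-\frac1t\Big)^2-\frac{4U}{st}\Big]+4U\kappa(2+K\kappa)\\
&+2\kappa^2\big[(d-2)(s+K)(t+K)+(d-3)KU\big].
\end{aligned}
$$
In addition, $p\cdot\mathcal M=-(1-t)\,\bar u(p')u(p)/t$. The two independent projections are therefore
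$$
\begin{aligned}
T_1&\equiv-g_{\mu\nu}W^{\mu\nu}=-\frac{8U}{st}-4(1-\epsilon)\frac{(s+t)^2(st+K)}{(st)^2},\\
T_L&\equiv\frac{4K}{\nu^2}\,p_\mu p_\nu W^{\mu\nu}=-\frac{8KU(1-t)^2}{\nu^2t^2}.
\end{aligned}\tag{4}
$$
The average over transverse polarizations is $T_T=(T_1+T_L)/(2-2\epsilon)$.

Introduce $r=1/s$, $\rho=s/\nu$ and $\tau=-t/\nu$. The variable $\tau$ runs from $\tau_-=r\bar\rho$ to $\tau_+=1-r\rho$, and
$$
\begin{aligned}
T_1&=-\frac{8r(\tau_+-\tau)}{\tau}+4(1-\epsilon)\frac{(\rho-\tau)^2(\tau-\tau_-)}{\rho\,\tau^2},\\
T_L&=\frac{8\bar\rho\,(\tau_+-\tau)(r\rho+\tau)^2}{\tau^2}.
\end{aligned}\tag{5}
$$
We include the flux $1/(2\nu)$, the spin and color averages and the two-particle phase space, and divide by $a\sigma_0$. We then take moments with the measure $d\nu\,\nu^{-N-1}\,dK\,K^{m-1}$. With $n\equiv N-m$ and $c_\epsilon=e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$, this gives for $i=T,L$
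$$
G_i=\frac{T_Rc_\epsilon}{4}\int_0^1\!dr\int_0^1\!d\rho\;r^{n+\epsilon}\rho^{n+1}\bar\rho^{\,m-1}\int_{\tau_-}^{\tau_+}\!d\tau\,\big[(\tau-\tau_-)(\tau_+-\tau)\big]^{-\epsilon}\,T_i .\tag{6}
$$

Now let the gluon be radiated by a light quark of momentum $p_2$, and put $y=p\cdot k/p\cdot p_2$. Contraction with the quark tensor gives
$$
\frac{4K}{y^2}\big[(1+\bar y^2-\epsilon y^2)\,T_T+2\bar y\,T_L\big].
$$
The phase space of the scattered quark is proportional to $dy\,dK\,(K\bar y)^{-\epsilon}$, and $x=y/\nu$. The bare tree-level $bq$ cross section, with an extra weight $K^{m+\epsilon}$, therefore has the moments $a^2\,\mathcal G(m,\epsilon)$, where
$$
\mathcal G=\frac{C_Fc_\epsilon}{2}\int_0^1dy\,y^{N-1}\bar y^{-\epsilon}\Big[2\bar y\,(G_T+G_L)+(1-\epsilon)y^2G_T\Big].\tag{7}
$$
The limit $y\to0$ shows that the eikonal polarization selects $G_T+G_L$.

### B. The moments in four dimensions

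At $\epsilon=0$, with $\ell=\ln(\tau_+/\tau_-)$,
$$
\begin{aligned}
\int d\tau\,T_1&=4\rho(1-2r\bar r)\,\ell-8\bar r^2-\frac{4\rho\bar r}{1-r\rho}+\frac{2\bar r^2}{\rho},\\
\int d\tau\,T_L&=8\bar\rho\Big[r\rho(2-3r\rho)\,\ell-2r\rho\bar r+\frac{\bar r^2}2\Big]+8r\rho^2\bar r .
\end{aligned}
$$
Since $\ell$ vanishes at $r=1$, partial integration gives $\int dr\,r^{c-1}\ell=c^{-1}\int dr\,r^{c-1}/(1-r\rho)$. Apart from Euler beta functions $B$, only one type of integral remains:
$$
J(c,c';m)=\int_0^1\!dr\,d\rho\,\frac{r^{c-1}\rho^{c'-1}\bar\rho^{\,m-1}}{1-r\rho}=\sum_{j\ge0}\frac{B(c'+j,m)}{c+j}.
$$
For $c'=c+1$ the sum telescopes. Together with $B(c,m)=B(c+1,m)+B(c,m+1)$, this yields
$$
\begin{aligned}
J(c,c+1;m)&=\frac{B(c,m)}m,\qquad J(c,c+2;m)=\frac{B(c,m)}m-\frac{B(c,m+1)}{m+1},\\
J(c,c;m)&=\sum_{j\ge0}\frac{B(c,m+j)}{m+j}=J(c+1,c+1;m)+\frac{B(c,m)}{c}.
\end{aligned}\tag{8}
$$

Let $4X$ and $8Y$ be the integrals of $\int d\tau\,T_1$ and $\int d\tau\,T_L$ with the weight $r^n\rho^{n+1}\bar\rho^{\,m-1}$. Then
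$$
G_T=\frac{T_R}2(X+2Y),\qquad G_T+G_L=\frac{T_R}2(X+6Y).
$$
With $\Pi=(n+1)(n+2)(n+3)$, term-by-term integration gives
$$
\begin{aligned}
X={}&-\frac{n\,J(n+1,n+3;m)}{n+1}+\frac{n\,J(n+2,n+3;m)}{n+2}+\frac{2J(n+3,n+3;m)}{n+3}\\
&+\frac{B(n+1,m)-4B(n+2,m)}{\Pi},\\
Y={}&\frac{2J(n+2,n+3;m+1)}{n+2}-\frac{3J(n+3,n+4;m+1)}{n+3}\\
&+\frac{B(n+4,m)-2B(n+3,m+1)}{(n+2)(n+3)}+\frac{B(n+2,m+1)}{\Pi}.
\end{aligned}
$$
Define
$$
\mathcal B=B(n+1,m),\qquad \Omega=\sum_{j\ge0}\frac{B(n+2,m+j)}{m+j}.\tag{9}
$$
Equation (8) then reduces $X$ and $Y$ to
$$
\begin{aligned}
X&=\frac{2\,\Omega}{n+3}+\mathcal B\Big[\frac1\Pi-\frac{n}{(n+1)(n+2)m}-\frac1{(n+1)(m+1)}\Big],\\
Y&=\frac{\mathcal B}{(n+2)(n+3)(m+1)}.
\end{aligned}\tag{10}
$$

For integer $N\ge0$ these functions are elementary. Put $g=\pi/\sin\pi m$ and $w_j=(1-m)_j/j!$. The binomial series gives $J(1-m,1-m;m)=g^2$, and the recursion in Eq. (8) gives
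$$
\mathcal B=g\,w_N,\qquad \Omega=g\Big[g-\sum_{j=0}^N\frac{w_j}{j+1-m}\Big].\tag{11}
$$

At $N=0$ we find
$$
X+6Y=\frac{2g^2}{3-m}+g\,\frac{m(1+m)-(2-m)(3-m)+6(1-m)}{(1+m)\,\Pi}.
$$
The numerator of the second term vanishes identically. The impact factor (1) is therefore
$$
\boxed{\;h(m)=\frac{aT_R}{3}\Big(\frac{\pi m}{\sin\pi m}\Big)^2\frac1{1-m/3}\;}\tag{12}
$$

### C. Summation of the quark loops

At leading order in $n_f$ the bare coupling is $a_B=a\epsilon/(\epsilon+\beta)$. Each bubble multiplies a gluon propagator by $\beta_fa_BP\,K^{-\epsilon}/\epsilon$, where
$$
P=\frac{6e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}=1+\tfrac53\epsilon+\dots
$$
We also use
$$
\eta\equiv\frac{c_\epsilon}{P}=1-\tfrac53\epsilon-\tfrac13\epsilon^2+\big(2\zeta_3-\tfrac13\big)\epsilon^3+\big(3\zeta_4-\tfrac{10}3\zeta_3-\tfrac13\big)\epsilon^4+\dots
$$

The following identity is standard [12]. If $F(\epsilon,u)=\sum F_{ik}\,\epsilon^iu^k$ is analytic at the origin, then order by order in $\beta$
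$$
\sum_{j\ge1}\Big(\frac{\beta}{\epsilon+\beta}\Big)^{j}\frac{F(\epsilon,j\epsilon)}{j}
=F(\epsilon,0)\ln\Big(1+\frac\beta\epsilon\Big)+\sum_{k\ge1}(k-1)!\,F_{0k}\,\beta^k+O(\epsilon).\tag{13}
$$
To prove it, expand $F$ in $u$. The $u^0$ term gives the logarithm. For $k\ge1$, the sum $\sum_jj^{k-1}[\beta/(\epsilon+\beta)]^j$ is a polynomial of degree $k$ in $\beta/\epsilon$ with leading coefficient $(k-1)!$, and it is multiplied by $\epsilon^k$.

The coefficient of $\beta^k\epsilon^0$ in Eq. (13) is
$$
[F]_k\equiv(k-1)!\,F_{0k}-\frac{(-1)^k}{k}F_{k0}.\tag{14}
$$
Thus only the two functions $F(0,u)$ and $F(\epsilon,0)$ are needed.

**The $b\bar b$ channel.** Let $aC_FE(\epsilon,u)$ be the one-gluon correction, real plus virtual, computed with the propagator $(-k^2)^{-1+m}$, where $m=\epsilon-u$. The diagrams with $j-1$ bubbles have $u=j\epsilon$. The bare cross section is therefore $1+C_F/\beta_f$ times the left-hand side of Eq. (13), with
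$$
F^{b\bar b}=u\,P^{u/\epsilon-1}E .
$$
The appendix shows that $E$ has only a simple pole in $u$, so $F^{b\bar b}$ is analytic. The Yukawa and collinear counterterms are pure poles of order $1/n_f$ and enter linearly. They remove the poles and nothing else. Hence
$$
\boxed{\;\Delta^{(k)}_{b\bar b}=C_F\,\beta_f^{\,k-1}\,[F^{b\bar b}]_k+\text{lower powers of }n_f\;}\tag{15}
$$

**The $bq$ channel.** At order $a_B^j$ there are $j-1$ ways to distribute $j-2$ bubbles between the amplitude and its conjugate. Each gives $\mathcal G$ at $m=\epsilon-u$, $u=j\epsilon$. The bare cross section $\hat\Delta_{bq}$ is therefore $\beta_f^{-2}$ times the sum in Eq. (13) restricted to $j\ge2$, with
$$
F^{bq}=m(m-\epsilon)\,P^{u/\epsilon-2}\,\mathcal G(m,\epsilon).
$$
This function is also analytic at the origin (see the appendix).

The missing $j=1$ term has $m=0$. It is fixed by the residue of $\mathcal G$ at $K\to0$, which contains the bare on-shell $bg$ cross section $\sigma_1=c(\epsilon)-\gamma_0/\epsilon$. Here
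$$
\gamma_0=\frac{T_R}2\int_0^1dx\,x^N(1-2x\bar x),\qquad c\equiv c(0)=\Delta^{(1)}_{bg}(N),
$$
with [1,2]
$$
\Delta^{(1)}_{bg}(x)=\frac{x(1-2x\bar x)}4\ln\frac{\bar x^2}{x}-\frac{x\bar x\,(3-7x)}8 .
$$
Equation (7) gives $F^{bq}(\epsilon,\epsilon)=-\epsilon\,\varphi(\epsilon)\,\sigma_1$, where
$$
\varphi(\epsilon)=\sum_k\varphi_k\epsilon^k=\frac{C_F\eta}2(Y_1+Y_2),\tag{16}
$$
$$
Y_1=2B(N,2-\epsilon),\qquad Y_2=(1-\epsilon)B(N+2,1-\epsilon).
$$
Consequently
$$
\beta_f^2\hat\Delta_{bq}=F^{bq}(\epsilon,0)\ln\Big(1+\frac\beta\epsilon\Big)+\sum_{k\ge1}(k-1)!\,F^{bq}_{0k}\beta^k+\frac{\beta\,\varphi(\epsilon)\,[\epsilon c(\epsilon)-\gamma_0]}{\epsilon+\beta}+O(\epsilon).\tag{17}
$$

Mass factorization at this order reads
$$
\hat\Delta_{bq}=\Delta_{bq}+\Delta_{bg}\Gamma_{gq}+\Gamma_{\bar bq},
$$
where the $\Gamma$ are pure poles. We need $\Delta_{bg}$ and $\Gamma_{gq}$ at leading order in $n_f$.

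Bubbles on an external gluon are scaleless, so $\hat\Delta_{bg}=a_B\sigma_1$. With $\Gamma_{gg}=a_B/a$ and $\Gamma_{bg}=-a_B\gamma_0/\epsilon$, this gives $\Delta_{bg}=a\,c(\epsilon)$.

The function $\Gamma_{gq}$ is process independent. To find it, repeat the steps above for a process whose gluon-initiated Born term is finite. Then $\mathcal G$ has no pole at $m=\epsilon$, so $F(\epsilon,0)=0$ and $\gamma_0=0$. Only the last term of Eq. (17) is singular, and its pole part gives
$$
\Gamma_{gq}=-\frac{a\,\varphi(-\beta)}{\epsilon+\beta}.
$$

After subtraction of $\Delta_{bg}\Gamma_{gq}$, the terms in Eq. (17) proportional to $c(\epsilon)$ become
$$
\beta\,c(\epsilon)\,\frac{\epsilon\varphi(\epsilon)+\beta\varphi(-\beta)}{\epsilon+\beta}\;\longrightarrow\;\beta\,c\,\varphi(-\beta)\qquad(\epsilon\to0).
$$
The remaining poles are $\Gamma_{\bar bq}$. The finite part is, for $k\ge2$,
$$
\boxed{\;\Delta^{(k)}_{bq}=\beta_f^{\,k-2}\Big\{[F^{bq}]_k+(-1)^k\big(\gamma_0\varphi_k-c\,\varphi_{k-1}\big)\Big\}+\text{lower powers of }n_f\;}\tag{18}
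$$
The same expression holds for $b\bar q$.

The poles provide a check. From $d\Gamma_{\bar bq}/d\ln\mu^2=\gamma_{\bar bq}+a\gamma_0\Gamma_{gq}$ and $d\beta/d\ln\mu^2=-\beta(\epsilon+\beta)$ we obtain the pure-singlet anomalous dimension per flavor,
$$
\gamma_{\bar bq}=\frac a{\beta_f}\Big\{\gamma_0\frac{d}{d\beta}\big[\beta\varphi(-\beta)\big]-F^{bq}(-\beta,0)\Big\}.\tag{19}
$$

## IV. Results

### A. High-energy logarithms

Equations (2) and (12) give the leading logarithms to all orders. Write $\Delta_{bg}(N)=\frac{aT_R}3\sum_kc_kz^k$. Inserting Eq. (3), we find
$$
\begin{aligned}
c_0&=-\tfrac43,\qquad c_1=2\zeta_2-\tfrac{13}9,\qquad c_2=-\tfrac{79}{81}+\tfrac23\zeta_2+\tfrac23\zeta_3,\\
c_3&=-\tfrac{119}{243}+\tfrac29\zeta_2+\tfrac1{18}\zeta_3+\tfrac{21}4\zeta_4,\\
c_4&=-\tfrac{143}{729}+\tfrac2{27}\zeta_2-\tfrac{28}{27}\zeta_3+\tfrac74\zeta_4+\tfrac{28}3\zeta_2\zeta_3+\tfrac{12}5\zeta_5 .
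\end{aligned}
$$
The first coefficient gives $\Delta^{(1)}_{bg}(N=0)=-2/9$, as required by the NLO formula. For three colors, the leading terms at $x\to0$ are
$$
\begin{aligned}
\Delta^{(2)}_{bg}&\simeq\zeta_2-\tfrac{13}{18},\\
\Delta^{(3)}_{bg}&\simeq\big(\zeta_3+\zeta_2-\tfrac{79}{54}\big)\ln\tfrac1x,\\
\Delta^{(4)}_{bg}&\simeq\big(\tfrac{189}{16}\zeta_4+\tfrac18\zeta_3+\tfrac12\zeta_2-\tfrac{119}{108}\big)\ln^2\tfrac1x\approx12.66\,\ln^2\tfrac1x,\\
\Delta^{(5)}_{bg}&\simeq\tfrac94c_4\ln^3\tfrac1x\approx48.4\,\ln^3\tfrac1x .
\end{aligned}\tag{20}
$$
These are multiplied by $C_F/C_A$ in the $bq$ and $b\bar q$ channels, and by $2C_F/C_A$ in the $bb$ and $b\bar b$ channels.

The NNLO line agrees with Ref. [2]. The N³LO line agrees with Eq. (3.6) of Ref. [4], including these color ratios. The last two lines, and all higher orders, are new.

For a general factorization scale, $h$ in Eq. (2) is multiplied by $(M_H^2/\mu_F^2)^{\gamma_s}$. The resummed $bg$ coefficient then vanishes at
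$$
\ln\frac{\mu_F^2}{M_H^2}=-\frac43+\Big(2\zeta_2-\frac19\Big)\gamma_s+O(\gamma_s^2).
$$
For small $\gamma_s$ this is $\mu_F\approx0.51\,M_H$. The customary choice $\mu_F\approx M_H/4$ [1,2] is thus not the one preferred by the high-energy limit.

### B. Quark-loop terms

For $C_F=4/3$ and $T_R=1/2$, Eqs. (15), (18) and (A8) give the N⁴LO terms
$$
\begin{aligned}
\Delta^{(4)}_{b\bar b}\Big|_{n_f^3}&=-\frac1{162}\Big(6F^{b\bar b}_{04}-\frac14F^{b\bar b}_{40}\Big),\\
\Delta^{(4)}_{bq}\Big|_{n_f^2}&=\frac1{36}\Big(6F^{bq}_{04}-\frac14F^{bq}_{40}+\gamma_0\varphi_4-c\,\varphi_3\Big),\\
\Delta^{(4)}_{q\bar q}\Big|_{n_f^2}&=\frac1{36}\Big[3\Big(\ln x+\frac53\Big)^2-\pi^2\Big]\Delta^{(2)}_{q\bar q}(x).
\end{aligned}\tag{21}
$$
The first two lines hold for every moment with ${\rm Re}\,N>0$, and so fix the full $x$ dependence. Their ingredients are the Taylor coefficients of Eqs. (16) and (A3)–(A6).

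As reference values we list the integrals $\int_0^1dx\,\Delta^{(k)}$, that is, the moments at $N=1$.

| Channel | Order | Highest power of $n_f$ | Coefficient |
|---|---|---|---|
| $b\bar b$ | NNLO | $n_f$ | $-\frac{3703}{1944}-\frac{68}{27}\zeta_2\approx-6.048$ |
| $b\bar b$ | N³LO | $n_f^2$ | $\frac1{27}\big(\frac{37855}{3888}+\frac{97}3\zeta_2+\frac{17}9\zeta_3+16\zeta_4\big)\approx3.056$ |
| $b\bar b$ | N⁴LO | $n_f^3$ | $-\frac1{162}\big(\frac{541699}{31104}+\frac{2396}{27}\zeta_2+\frac{109}{72}\zeta_3+\frac{1235}8\zeta_4\big)\approx-2.051$ |
| $bq$ | NNLO | $n_f^0$ | $\frac5{27}\zeta_2-\frac{137}{1944}\approx0.234$ |
| $bq$ | N³LO | $n_f$ | $-\frac19\big(\frac{26213}{23328}+\frac{125}{108}\zeta_2-\frac4{27}\zeta_3\big)\approx-0.317$ |
| $bq$ | N⁴LO | $n_f^2$ | $\frac1{54}\big(\frac{115721}{93312}+\frac{1229}{432}\zeta_2+\frac{25}{54}\zeta_3+\frac{17}3\zeta_4\big)\approx0.234$ |

We have made four analytic checks.

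1. Both NNLO entries equal the integrals of the corresponding expressions in the appendix of Ref. [2]. The $n_f$ part of $\Delta^{(2)}_{b\bar b}$ also agrees at $N=0$, where it is $-\frac{175}{216}-\frac{58}{27}\zeta_2$.

2. The pole of Eq. (18) at $N=0$ and $k=2$ reproduces the constant $\frac49(\zeta_2-\frac{13}{18})$ implied by Eq. (20).

3. At large $N$, Eq. (15) reproduces the $n_f$-dependent plus distributions and the $\delta(1-x)$ term of Ref. [2]. At N³LO it gives
$$
\Big(\frac{\alpha_s}{4\pi}\Big)^3C_Fn_f^2\Big(\tfrac{128}{27}\zeta_2^2-\tfrac{1120}{81}\zeta_3-\tfrac{32}{81}\zeta_2+\tfrac{16}{27}\Big)\delta(1-x),
$$
in agreement with Ref. [5].

4. At $N=1$, the four-loop term of $-2n_f\gamma_{\bar bq}$ from Eq. (19) is
$$
\Big(\frac{\alpha_s}{4\pi}\Big)^4C_Fn_f^3\Big(-\tfrac{1712}{729}+\tfrac{128}{27}\zeta_3\Big).
$$
This agrees with the appendix of Ref. [16], where the same moment is labeled $N=2$.

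We have not compared the remaining N³LO quark-loop terms with the ancillary files of Ref. [4].

## V. Conclusions

We have determined two parts of the bottom quark fusion cross section to all orders in $\alpha_s$. The impact factor (12) gives the leading high-energy logarithm at every order, which settles the computation left open in Ref. [4]. Equations (15), (18) and (A8) give the highest power of $n_f$ in three channels at all partonic energies. In particular, the complete $\ln^2x$ term at small $x$ and the $n_f^3$ term of the $b\bar b$ channel are now known at N⁴LO.

This falls short of a full N⁴LO calculation. Subleading high-energy logarithms and lower powers of $n_f$ remain unknown, as do the leading-$n_f$ terms of the $bg$, $gg$, $bb$ and $qg$ channels. The terms found here need not dominate at LHC energies, and we do not derive a new hadronic prediction from them.

## Appendix A: Partonic results

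Throughout, $m=\epsilon-u$ and $n=N-m$. The functions $\mathcal B$, $\Omega$, $X$ and $Y$ are those of Eqs. (9) and (10).

### 1. The $b\bar b$ subprocess

The identity
$$
K^{m-1}=\frac{\sin\pi m}{\pi}\int_0^\infty d\lambda^2\,\frac{(\lambda^2)^{m-1}}{K+\lambda^2}
$$
expresses the sum over cuts of the dressed propagator through the emission of a gluon of mass $\lambda$. Let $-\alpha$ and $-\alpha'$ be the two momentum transfers in $b\bar b\to Hg^*$, and put $\lambda^2=\alpha\alpha'w$ with $0<w<1$. Then
$$
\hat s=S\equiv1+\alpha+\alpha'+\alpha\alpha'w,\qquad k_T^2=\alpha\alpha'\bar w/S .
$$
Crossing Eq. (4) gives the cross section at fixed $\lambda$,
$$
\frac{aC_Fc_\epsilon}{8S^2}\int d\alpha\,\Big(\frac{\alpha\alpha'\bar w}{S}\Big)^{-\epsilon}\,\frac{8S+4(1-\epsilon)\bar w(\alpha+\alpha')^2}{\alpha\alpha'} .
$$
Its moments involve
$$
\begin{aligned}
I(p_1,p_2;\xi,\sigma)&=\int_0^\infty\!d\alpha\,d\alpha'\int_0^1\!dw\;\alpha^{p_1-1}\alpha'^{\,p_2-1}w^{m-1}\bar w^{\sigma-1}S^{-\xi}\\
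&=B(m,\sigma)\,B(p_1,\xi-p_1)\,B(p_2,\xi-p_2)\;{}_3F_2(p_1,p_2,\sigma;\xi,m+\sigma;1).
\end{aligned}
$$
The second line follows by doing the Euler integrals over $\alpha'$, $\alpha$ and $w$, in this order. The real part of the correction is
$$
E_R=c_\epsilon\frac{\sin\pi m}{\pi}\big[I_1+(1-\epsilon)(I_2+I_3)\big],\tag{A1}
$$
where
$$
\begin{aligned}
I_1&=I(-u,-u;N+2-\epsilon,1-\epsilon),\\
I_2&=I(2-u,-u;N+3-\epsilon,2-\epsilon),\\
I_3&=I(1-u,1-u;N+3-\epsilon,2-\epsilon).
\end{aligned}
$$

With Feynman parameters $\xi_1+\xi_2+\xi_3=1$, the relative correction to the scalar vertex is
$$
\frac{aC_Fe^{\epsilon\gamma_E}}{4\,\Gamma(1-m)}(-\hat s-i0)^{-u}\!\int d\xi_1d\xi_2\,\xi_3^{-m}(\xi_1\xi_2)^{-u}\Big[\frac{d^2}2\Gamma(u)-\Gamma(1+u)\Big(\frac{2\xi_3}{\xi_1\xi_2}+d\Big)\Big].
$$
Corrections to the external legs are scaleless. Twice the real part of this expression, divided by $aC_F$, is
$$
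E_V=-e^{\epsilon\gamma_E}\cos(\pi u)\,\frac{(1-\epsilon)\,\Gamma(1+u)\Gamma(1-u)\Gamma(2-u)}{u^2\,\Gamma(2-u-\epsilon)} .\tag{A2}
$$

For $u\to0$ at fixed $\epsilon$, the ${}_3F_2$ in $I_1$ is $1+O(u^2)$, the one in $I_2$ is $1+O(u)$, and $I_3$ is regular. Up to regular terms,
$$
\begin{aligned}
\frac{E_R}{c_\epsilon}&=\frac1{u^2}+\frac1u\Big[2\psi(N+2-\epsilon)-\psi(1)-\psi(1-\epsilon)-\frac{(1-\epsilon)^2}{(N+1-\epsilon)(N+2-\epsilon)}\Big],\\
\frac{E_V}{c_\epsilon}&=-\frac1{u^2}-\frac1u\big[\psi(2-\epsilon)-\psi(2)\big].
\end{aligned}
$$
The double pole cancels in $E=E_R+E_V$, and
$$
F^{b\bar b}(\epsilon,0)=\eta\Big[2\psi(N+2-\epsilon)-2\psi(1-\epsilon)-\frac\epsilon{1-\epsilon}-\frac{(1-\epsilon)^2}{(N+1-\epsilon)(N+2-\epsilon)}\Big].\tag{A3}
$$

At $\epsilon=0$, comparison of the hypergeometric series with Eq. (9), and Gauss's sum for $I_2$, give
$$
I_1=B(n+2,m)\,\Omega,\qquad I_2=\frac{\mathcal B^2}{(N+1)(N+2)},\qquad I_3=\frac{B(n+2,m)\,(\mathcal B-m\Omega)}{N+2}.
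$$
Therefore, with $m=-u$,
$$
F^{b\bar b}(0,u)=-e^{5u/3}\Big\{\frac{u\sin\pi u}{\pi}\,\frac{(n+2)\,\mathcal B\,[(n+1)\Omega+\mathcal B]}{(N+1)(N+2)}+\pi\cot\pi u\Big\}.\tag{A4}
$$

For the table we used these functions at $N=1$. With $\hat g=\pi u/\sin\pi u$, they are
$$
\begin{aligned}
F^{b\bar b}(0,u)&=\frac{e^{5u/3}}u\Big\{\frac{(2+u)(3+u)}6\big[(1+u)\hat g^2+u\hat g\big]-\pi u\cot\pi u\Big\},\\
F^{b\bar b}(\epsilon,0)&=\eta\Big[\frac1{1-\epsilon}+\frac1{2-\epsilon}+\frac4{3-\epsilon}\Big].
\end{aligned}
$$

For large $N$, the first term of Eq. (A4) tends to $e^{5u/3}\,\Gamma(1-u)N^{2u}/[u\,\Gamma(1+u)]$. The distributions in check 3 follow from $N^{2u}\leftrightarrow\bar x^{-1-2u}/\Gamma(-2u)$.

### 2. The $bq$ subprocess

For ${\rm Re}\,N>0$ and small $m$ and $\epsilon$, the integral (6) is singular only at $\rho\to1$, either at fixed $\tau$ or together with $\tau\to0$. Put $\tau_-=v\tau$. Near $\tau=0$ the measure becomes
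$$
dr\;r^{N-2m+\epsilon}\,\bar r^{-\epsilon}\;d\tau\,\tau^{m-\epsilon}\;dv\,v^{m-1}\bar v^{-\epsilon},
$$
and Eq. (5) gives
$$
\tau T_T\to\frac{2\bar v\,(1-\epsilon-2r\bar r)}{1-\epsilon},\qquad\tau T_L\to8\,r\bar r\,v .
$$
The only singularities are therefore simple poles at $m=0$ and $m=\epsilon$. This proves that $F^{bq}$ is analytic at the origin.

The residue at $m=\epsilon$ is a product of beta functions. With $R_0=B(N+1-\epsilon,1-\epsilon)$ and $R_1=B(N+2-\epsilon,2-\epsilon)$, it gives
$$
F^{bq}(\epsilon,0)=\frac{C_FT_R}4\,\eta^2\,\frac{\pi\epsilon}{\sin\pi\epsilon}\Big\{(Y_1+Y_2)\big[(1-\epsilon)R_0-2R_1\big]+4\epsilon\,Y_1R_1\Big\}.\tag{A5}
$$
Equations (7) and (10) give, with $m=-u$,
$$
F^{bq}(0,u)=\frac{C_FT_R}4\,u^2e^{5u/3}\Big[\frac{2(X+6Y)}{N(N+1)}+\frac{X+2Y}{N+2}\Big].\tag{A6}
$$

At $N=1$ these reduce to
$$
F^{bq}(\epsilon,0)=\frac{C_FT_R\,\eta}{3(3-\epsilon)},\qquad F^{bq}(0,u)=\frac{C_FT_R}3\,e^{5u/3}\,m^2(X+5Y),
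$$
where Eq. (11) yields
$$
\begin{aligned}
m^2(X+5Y)={}&\tfrac13-\tfrac{17}{36}m+\big(\tfrac56\zeta_2-\tfrac{149}{432}\big)m^2-\big(\tfrac{25}{72}\zeta_2+\tfrac{3971}{5184}\big)m^3\\
&+\big(\tfrac{65}{24}\zeta_4-\tfrac{271}{864}\zeta_2-\tfrac{29249}{62208}\big)m^4+\dots
\end{aligned}\tag{A7}
$$
The other inputs at $N=1$ are
$$
\varphi=\frac{C_F\,\eta\,(4-\epsilon)}{(2-\epsilon)(3-\epsilon)},\qquad\gamma_0=\frac{T_R}6,\qquad c=-\frac{17}{36}T_R .
$$
The expression in braces in Eq. (18) vanishes for $k=1$, as it must, since this channel starts at order $a^2$.

### 3. The $q\bar q$ subprocess

The tree-level cross section is finite, and the gluon has the fixed virtuality $\hat s=1/x$. The Higgs boson is produced after the gluon has converted to $b\bar b$, so only uncut bubbles contribute. They replace $a$ in the amplitude by $a/[1+\beta(\ln\hat s-\frac53-i\pi)]$. At leading order in $n_f$,
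$$
\Delta_{q\bar q}(x)=\frac{a^2\,\Delta^{(2)}_{q\bar q}(x)}{\big[1-\beta(\ln x+\frac53)\big]^2+\pi^2\beta^2},\tag{A8}
$$
where $\Delta^{(2)}_{q\bar q}$ is given in the appendix of Ref. [2].
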